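\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{amsrefs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mre}{Re}

\begin{document}
\title{Carlson's theorem and Taylor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof of the extension of Carlson's theorem to $1 \leq p < \infty$ due to Brevig and Kouroupis. A Taylor expansion takes the place of Riesz summation, and an elementary inequality for horizontal translations of Dirichlet polynomials takes the place of the infinite-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}
Throughout this note, $1 \leq p < \infty$ is a fixed exponent, $s=\sigma+it$, and $\mathbb{C}_0$ is the half-plane $\sigma>0$. The vertical means of a function $f$ are
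\[M_p(\sigma,T,f) = \left(\frac{1}{2T}\int_{-T}^T |f(\sigma+it)|^p\,dt\right)^{1/p} \quad\text{and}\quad M_p(\sigma,f) = \lim_{T\to\infty} M_p(\sigma,T,f).\]
For a Dirichlet polynomial $P(s)=\sum_{n=1}^N b_n n^{-s}$ the limit exists by almost periodicity, and the Hardy space $\mathscr{H}^p$ is the completion of the Dirichlet polynomials with respect to $\|P\|_p = \sup_{\sigma>0} M_p(\sigma,P)$. Since $b_n n^{-\sigma}$ is the mean value of $P(\sigma+it)n^{it}$, we have
\begin{equation}\label{eq:coeff}
	|b_n| n^{-\sigma} \leq M_p(\sigma,P).
\end{equation}
The coefficients therefore extend to bounded functionals on $\mathscr{H}^p$, and each element of $\mathscr{H}^p$ is identified in the usual way with its Dirichlet series.

Our aim is to give a simpler proof of the following result \cite{BK2025}*{Theorem~1}.

\begin{theorem}[Brevig--Kouroupis]\label{thm:carlson}
	Let $f(s)=\sum_{n\geq1} a_n n^{-s}$ converge at some point. Suppose that $f$ extends analytically to $\mathbb{C}_0$ and that
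	\begin{equation}\label{eq:A}
		A = \sup_{\sigma>0}\sup_{T\geq1} M_p(\sigma,T,f) < \infty.
	\end{equation}
	Then
	\begin{enumerate}
		\item[(i)] $M_p(\sigma,f)$ exists for all $\sigma>0$,
		\item[(ii)] $\log M_p(\sigma,f)$ is a decreasing and convex function of $\sigma>0$,
		\item[(iii)] $f$ belongs to $\mathscr{H}^p$, with $\|f\|_p = \lim_{\sigma\to0^+} M_p(\sigma,f)$.
	\end{enumerate}
\end{theorem}

The case $p=2$ goes back to Carlson~\cite{Carlson1922}. The only proof of the general case known to us is the one in \cite{BK2025}, which has two stages. In the first, $f$ is approximated by its Riesz means. This takes a growth estimate for $f$, an estimate for its mean increments, and a Perron-type formula with a shift of contour \cite{BK2025}*{Lemmas~7 and~8, Theorem~9}. The same approximation is used in the later work of Andersson~\cite{Andersson2026}. In the second stage, the passage to the boundary in (iii) is obtained by quoting \cite{BP2021}*{Lemma~3.1}, which rests on the identification of $\mathscr{H}^p$ with a Hardy space on the infinite-dimensional torus. Brevig and Kouroupis point out that they know no proof of this lemma that avoids the torus.

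We replace the first stage by Taylor's formula
\begin{equation}\label{eq:taylor}
	f(s) = \sum_{k=0}^\infty \frac{(-\kappa)^k}{k!} f^{(k)}(s+\kappa),
\end{equation}
which holds for every $s$ in $\mathbb{C}_0$ and every $\kappa>0$. If $\kappa$ is large, then each term is an absolutely convergent Dirichlet series, and Cauchy's estimate shows that the means of the terms decay geometrically. Expanding about a point far to the right is the device behind Landau's theorem on Dirichlet series with positive coefficients (see \cite{Titchmarsh1958}*{\S9.2}). The estimate we need for $f^{(k)}$ is obtained just as the one for $f'$ in \cite{Andersson2026}*{Lemma~2.3}.

We replace the second stage by an inequality which says that a translation that barely lowers the norm barely moves the function. Write $H_z f(s) = f(s+z)$.

\begin{theorem}\label{thm:translate}
	For each $\varepsilon>0$ there is a constant $C_\varepsilon>0$, depending only on $\varepsilon$ and $p$, such that
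	\[\|P-H_{2\sigma}P\|_p^p \leq \varepsilon \|P\|_p^p + C_\varepsilon\big(\|P\|_p^p - \|H_\sigma P\|_p^p\big)\]
	for all Dirichlet polynomials $P$ and all $\sigma>0$.
\end{theorem}

The closest earlier result is Brevig's inequality \cite{Brevig2024}*{Lemma~2} for $p=1$ and dilations in the unit disc, which is proved by factorization. From that paper we borrow the plan of using such an inequality to turn convergence of norms into convergence in norm. Estimates of this type belong to the theory of complex uniform convexity \cites{DGT1984,HP1989}. The role of the related analytic Radon--Nikod\'ym property for Dirichlet series is studied in \cite{DP2018}. Our proof of Theorem~\ref{thm:translate} uses only subharmonicity and is the same for every $p$.

\subsection*{Organization} Section~\ref{sec:poly} deals with Dirichlet polynomials and contains the proof of Theorem~\ref{thm:translate}. In Section~\ref{sec:taylor} we use \eqref{eq:taylor} to pass from polynomials to $f$ and prove Theorem~\ref{thm:carlson}. Both sections rely only on textbook analysis.

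\section{Translations of Dirichlet polynomials}\label{sec:poly}
The first lemma is a well-known form of Hardy's convexity theorem (see \cite{HW1941}). We give the usual argument, which is brief.

\begin{lemma}\label{lem:convex}
	If $P\not\equiv0$ is a Dirichlet polynomial, then $\log M_p(\sigma,P)$ is convex and decreasing for $\sigma\geq0$. Moreover, $\|H_zP\|_p = M_p(\mre z,P)$ when $\mre z\geq0$.
\end{lemma}
\begin{proof}
	Equip the Dirichlet polynomials of length at most that of $P$ with the norm $M_p(0,\cdot)$. The function $z\mapsto H_zP$ is entire with values in this finite-dimensional space, and it is bounded for $\mre z\geq0$. Its norm at $z$ is $M_p(\mre z,P)$, since mean values are invariant under translation. Let $\sigma=(1-\theta)\alpha+\theta\beta$, where $0\leq\alpha<\beta$ and $0<\theta<1$, and choose a linear functional $\ell$ of norm one with $\ell(H_\sigma P)=M_p(\sigma,P)$. The three lines theorem for $z\mapsto\ell(H_zP)$ gives
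	\[M_p(\sigma,P) \leq M_p(\alpha,P)^{1-\theta} M_p(\beta,P)^\theta.\]
	A convex function that is bounded above on $[0,\infty)$ is decreasing. By continuity, the supremum defining $\|H_zP\|_p$ is therefore $M_p(\mre z,P)$.
\end{proof}

We next compare the distance between two complex numbers $u$ and $v$ with the quantity
\[\Phi(u,v) = |u|^p + 3|v|^p - 4|v|^{p/2}\left|\frac{u+v}{2}\right|^{p/2},\]
whose last term is superharmonic in $u$.

\begin{lemma}\label{lem:Phi}
	For each $\varepsilon>0$ there is a constant $C_\varepsilon>0$ such that, for all complex numbers $u$ and $v$,
	\[|u-v|^p \leq \frac{\varepsilon}{2}\big(|u|^p+|v|^p\big) + C_\varepsilon\Phi(u,v).\]
\end{lemma}
\begin{proof}
	With $m=(u+v)/2$, we have
	\[\Phi(u,v) = \big(|u|^p+|v|^p-2|m|^p\big) + 2\big(|m|^{p/2}-|v|^{p/2}\big)^2.\]
	Both terms are nonnegative, the first by convexity. If both vanish, then $|u|=|v|=|m|$, which forces $u=v$. Hence $\Phi$ is bounded below by a positive constant on the compact set where $|u|^p+|v|^p=2$ and $|u-v|^p\geq\varepsilon$. This gives the estimate when $|u|^p+|v|^p=2$, and the general case follows by homogeneity.
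\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translate}]
	Let
	\[d\mu(\tau) = \frac{\sigma}{\sigma^2+\tau^2}\,\frac{d\tau}{\pi}\]
	be the Poisson measure of the point $\sigma$. It is a probability measure on $\mathbb{R}$, and $\int n^{i\tau}\,d\mu(\tau) = n^{-\sigma}$ for $n\geq1$. Fix $t$ for the moment and set
	\[u(\tau) = P(it+i\tau), \qquad v = P(\sigma+it), \qquad h(z) = \left|\frac{P(z+it)+v}{2}\right|^{p/2}.\]
	The function $h$ is subharmonic, continuous, and bounded in the closed right half-plane, so it is majorized by its Poisson integral. In particular, $|v|^{p/2} = h(\sigma) \leq \int h(i\tau)\,d\mu(\tau)$, and hence
	\[\int \Phi(u,v)\,d\mu \leq \int |u|^p\,d\mu - |v|^p.\]
	Together with Lemma~\ref{lem:Phi}, this shows that
	\[\int |u-v|^p\,d\mu \leq \frac{\varepsilon}{2}\left(\int |u|^p\,d\mu + |v|^p\right) + C_\varepsilon\left(\int |u|^p\,d\mu - |v|^p\right).\]
	Now take the mean value in $t$. The integrands are bounded, so the mean may be moved inside the integrals by Fubini's theorem and dominated convergence. By Lemma~\ref{lem:convex}, the result is
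	\begin{equation}\label{eq:averaged}
		\int \|H_{i\tau}P-H_\sigma P\|_p^p\,d\mu(\tau) \leq \varepsilon\|P\|_p^p + C_\varepsilon\big(\|P\|_p^p-\|H_\sigma P\|_p^p\big).
	\end{equation}
	On the other hand, a comparison of coefficients shows that
	\[P-H_{2\sigma}P = \int \big(P-H_{\sigma-i\tau}P\big)\,d\mu(\tau).\]
	Since $H_{i\tau}$ is an isometry, the integrand has norm $\|H_{i\tau}P-H_\sigma P\|_p$. By Jensen's inequality, $\|P-H_{2\sigma}P\|_p^p$ is at most the left-hand side of \eqref{eq:averaged}.
\end{proof}

\begin{remark}
	The standard fact that an element $g$ of $\mathscr{H}^p$ is determined by its coefficients does not require the torus either. By Lemma~\ref{lem:convex} and density, the operators $H_\sigma$ are contractions on $\mathscr{H}^p$ with $H_\sigma g\to g$ as $\sigma\to0^+$, and $\|H_\sigma g\|_p \leq \|g\|_p^{1-\sigma/2}\|H_2g\|_p^{\sigma/2}$ for $0<\sigma<2$. If the coefficients of $g$ vanish, approximate $g$ by polynomials and use $\|H_2P\|_p\leq\sum_n |b_n|n^{-2}$ with dominated convergence to get $H_2g=0$. Then $H_\sigma g=0$ for $0<\sigma<2$, so $g=0$.
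\end{remark}

\section{Taylor expansions and Carlson's theorem}\label{sec:taylor}
Recall that a Dirichlet series which converges at $s_0$ converges absolutely for $\sigma>\mre s_0+1$. This provides the centers for our expansions.

\begin{lemma}\label{lem:approx}
	Let $f$ be as in Theorem~\ref{thm:carlson}. There are Dirichlet polynomials $P_1,P_2,\ldots$ such that the $n$th coefficient of $P_K$ tends to $a_n$ for each $n$ and
	\begin{equation}\label{eq:approx}
		\lim_{K\to\infty}\,\sup_{T\geq1} M_p(\sigma,T,f-P_K) = 0
	\end{equation}
	for each $\sigma>0$.
\end{lemma}
\begin{proof}
	Fix $\kappa>0$ larger than the abscissa of absolute convergence of $f$. Then
	\[g_k(s) = \frac{(-\kappa)^k}{k!}f^{(k)}(s+\kappa) = \sum_{n=1}^\infty a_n \frac{(\kappa\log n)^k}{k!}\,n^{-\kappa-s}\]
	converges absolutely and uniformly in $\mathbb{C}_0$ for each $k\geq0$. Let $\sigma>0$ and put $r=\kappa+\sigma/2$. The closed disc with center $s+\kappa$ and radius $r$ lies in $\mathbb{C}_0$ and has $s$ in its interior. Hence $f(s)=\sum_{k\geq0}g_k(s)$, and Cauchy's formula gives
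	\[|g_k(s)| \leq \left(\frac{\kappa}{r}\right)^k \int_0^{2\pi} |f(s+\kappa+re^{i\theta})|\,\frac{d\theta}{2\pi}.\]
	If $\theta$ is fixed and $|t|\leq T$, then $s+\kappa+re^{i\theta}$ stays on one vertical line in $\mathbb{C}_0$, at distance at most $T+r$ from the real axis. Since $T+r\leq(1+r)T$ for $T\geq1$, Minkowski's inequality and \eqref{eq:A} yield
	\[\sup_{T\geq1} M_p(\sigma,T,g_k) \leq A(1+r)^{1/p}\left(\frac{\kappa}{r}\right)^k.\]
	These bounds are summable in $k$, so \eqref{eq:approx} holds with $f_K=g_0+\cdots+g_K$ in place of $P_K$. The $n$th coefficient of $f_K$ is
	\[a_n n^{-\kappa}\sum_{k=0}^K \frac{(\kappa\log n)^k}{k!},\]
	which tends to $a_n$. It remains to let $P_K$ be a partial sum of the Dirichlet series $f_K$ that has at least $K$ terms and satisfies $|f_K-P_K|\leq1/K$ in $\mathbb{C}_0$.
\end{proof}

The main result now follows by applying Section~\ref{sec:poly} to these polynomials.

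\begin{proof}[Proof of Theorem~\ref{thm:carlson}]
	We may assume that $f\not\equiv0$. By \eqref{eq:approx} and Minkowski's inequality, $M_p(\sigma,T,P_K)\to M_p(\sigma,T,f)$ uniformly for $T\geq1$. The limits in $K$ and $T$ can therefore be interchanged, which proves (i) and shows that
	\begin{equation}\label{eq:means}
		M_p(\sigma,f) = \lim_{K\to\infty} M_p(\sigma,P_K).
	\end{equation}
	This limit is positive by \eqref{eq:coeff}, so (ii) follows from Lemma~\ref{lem:convex}. In particular, $M_p(\sigma,f)$ increases to a limit $L\leq A$ as $\sigma\to0^+$.

	For (iii), note that $\|H_\sigma P_J-H_\sigma P_K\|_p = M_p(\sigma,P_J-P_K)$. By \eqref{eq:approx}, the sequence $(H_\sigma P_K)_{K\geq1}$ is Cauchy in $\mathscr{H}^p$. Its limit has coefficients $a_nn^{-\sigma}$, so it is $H_\sigma f$, and $\|H_\sigma f\|_p=M_p(\sigma,f)$ by \eqref{eq:means}. Given $0<\alpha<\beta$, apply Theorem~\ref{thm:translate} to $H_\alpha P_K$ with $2\sigma=\beta-\alpha$ and let $K\to\infty$. We obtain
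	\begin{equation}\label{eq:cauchy}
		\|H_\alpha f-H_\beta f\|_p^p \leq \varepsilon L^p + C_\varepsilon\Big(M_p^p(\alpha,f)-M_p^p\big(\tfrac{\alpha+\beta}{2},f\big)\Big).
	\end{equation}
	The last term tends to $0$ as $\alpha,\beta\to0^+$, and $\varepsilon>0$ is arbitrary. Thus $H_\sigma f$ converges in $\mathscr{H}^p$ as $\sigma\to0^+$. The limit has coefficients $a_n$ and norm $L$, which is (iii).
\end{proof}

\begin{remark}
	The decrease in (ii) is strict unless $f$ is constant. Indeed, if the last term in \eqref{eq:cauchy} vanishes, then $H_\alpha f=H_\beta f$, so $a_n=0$ for $n\geq2$.
\end{remark}

\begin{remark}
	Theorem~\ref{thm:translate} extends by density to all elements of $\mathscr{H}^p$. The argument from \eqref{eq:cauchy} onwards then applies to any Dirichlet series $f$ whose translations $H_\sigma f$, for $\sigma>0$, form a bounded subset of $\mathscr{H}^p$. It shows that $f$ belongs to $\mathscr{H}^p$ and that $\|f-H_\sigma f\|_p\to0$. This proves \cite{BK2025}*{Lemma~11} without the infinite-dimensional torus.
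\end{remark}

\end{document}
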